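# Nonlinear instability and a count of growing modes for the relativistic Vlasov–Maxwell system on unbounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Artzi and Holding gave conditions under which a confined, possibly non-monotone equilibrium of the relativistic Vlasov–Maxwell system has a growing mode. Their results are strengthened here in two ways. First, a growing mode is shown to imply nonlinear instability, for all weak solutions with suitable smooth initial perturbations. This holds for compactly supported $C^1$ equilibria whose particle energy is bounded below, in one and one-half dimensions and in three dimensions without symmetry. Second, their criterion is replaced by a lower bound on the number of growing modes, which applies to both signs of the index and allows the operators to have kernels.

## 1 Introduction

This paper concerns the instability of confined collisionless plasmas. The phase-space densities $f^\pm(t,x,v)\ge0$ of ions and electrons and their fields $\mathbf E,\mathbf B$ obey the relativistic Vlasov–Maxwell (RVM) system

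$$
\begin{gathered}
\partial_tf^\pm+\hat v\cdot\nabla_xf^\pm\pm\big(\mathbf E+\mathbf E^{ext}+\hat v\times(\mathbf B+\mathbf B^{ext})\big)\cdot\nabla_vf^\pm=0,\\
\partial_t\mathbf E=\nabla\times\mathbf B-j[f],\quad \partial_t\mathbf B=-\nabla\times\mathbf E,\quad \nabla\cdot\mathbf E=\rho[f],\quad\nabla\cdot\mathbf B=0.
\end{gathered}\tag{1.1}
$$

Here $\langle v\rangle=\sqrt{1+|v|^2}$, $\hat v=v/\langle v\rangle$, the external fields are static, and

$$\rho[f]=\int(f^+-f^-)\,dv,\qquad j[f]=\int\hat v\,(f^+-f^-)\,dv .$$

**Novelty of the results.** We go beyond the theorems of Ben-Artzi and Holding [BH] in three respects.

*Nonlinear instability:* our conclusion concerns (1.1) itself rather than its linearisation. To our knowledge this was not known for confined equilibria in three dimensions, even monotone ones.

*Weak solutions:* the instability holds for every weak solution with the chosen data. Nothing is assumed about the regularity of the growing mode or the Lyapunov exponents of the particle trajectories.

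*Counting:* we bound the number of growing modes from below, with no nondegeneracy hypothesis, and we also treat the case in which the inequality of [BH] is reversed.

### 1.1 Main results

**The physical setting.** In the *3d case*, $x,v\in\mathbb R^3$. In the *1.5d case*, $x\in\mathbb R$, $v\in\mathbb R^2$, and the electric and magnetic fields have the form $(E_1,E_2,0)$ and $(0,0,B)$. The dimension of $x$ is denoted by $d$.

**The equilibrium.** An equilibrium is a static solution $(f^{0,\pm},\mathbf E^0,\mathbf B^0)$ of (1.1) with the following properties.

- $0\le f^{0,\pm}\in C^1$, with spatial support in $\overline\Omega$, where $\Omega$ is an open ball about the origin (3d) or a bounded open interval (1.5d).
- The total fields $\bar E=\mathbf E^0+\mathbf E^{ext}=-\nabla\Phi$ and $\bar B=\mathbf B^0+\mathbf B^{ext}$ are $C^1$, so that trajectories are well defined.

We write

$$\mathcal D_\pm=\hat v\cdot\nabla_x\pm(\bar E+\hat v\times\bar B)\cdot\nabla_v,\qquad e^\pm=\langle v\rangle\pm\Phi,\qquad O_\pm=\{f^{0,\pm}>0\}.$$

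Then $\mathcal D_\pm f^{0,\pm}=\mathcal D_\pm e^\pm=0$. A species with $f^{0,\pm}\equiv0$ is not perturbed, and is omitted from all hypotheses and sums.

**The main results.** A perturbation is written $u=(g,U)$, where $g^\pm=f^\pm-f^{0,\pm}$ and $U=(E,B)=(\mathbf E-\mathbf E^0,\mathbf B-\mathbf B^0)$. Weak solutions and the linearised system are described in Section 1.3.

**Definition 1.1 (Growing modes).** A *growing mode* is a nonzero solution $e^{\lambda t}u$ of the linearised system with $\operatorname{Re}\lambda>0$, $U\in L^2$, and $g^\pm\in L^1\cap L^2$ vanishing outside $O_\pm$. It is *purely growing* if $\lambda$ is real.

**Theorem 1.1 (Nonlinear instability).** *Consider an equilibrium, in the 3d or 1.5d case, such that $f^{0,\pm}$ have compact support and $e^\pm$ are bounded below. Suppose that it has a growing mode with exponent $\lambda$, and let $0<\gamma<\operatorname{Re}\lambda$ and $m\in\mathbb N$.*

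*Then there are $\varepsilon_0,\delta_0>0$ and $u_*=(g_*,U_*)$, with $g_*^\pm\in C_c^\infty(O_\pm)$ and $U_*\in\bigcap_kH^k(\mathbb R^d)$, such that the following holds. For $0<\delta<\delta_0$ there is a global weak solution with $u(0)=\delta u_*$, and every such solution satisfies*

$$\sup_{0\le t\le T_\delta}\|E(t)\|_{H^{-m}(\Omega)}\ge\varepsilon_0,\qquad \sup_{0\le t\le T_\delta}\sum_\pm\|g^\pm(t)\|_{H^{-m}(O_\pm)}\ge\varepsilon_0,\qquad T_\delta=\frac1\gamma\log\frac1\delta .$$

Thus perturbations that are arbitrarily small in any Sobolev norm reach a fixed size in every negative Sobolev norm, and hence in every $L^p$.

The second theorem concerns the symmetric equilibria $\mu^\pm(e,p)$ of [BH]. For a quadratic form, $\operatorname{neg}$ is the largest dimension of a subspace on which it is negative definite, and $\operatorname{null}$ is the dimension of its kernel. In Section 1.4 we define forms $\mathfrak a_1,\mathfrak a_3,\mathfrak l$ in the variable $x$ alone, and an integer $0\le\nu\le\operatorname{null}\mathfrak a_1+\operatorname{null}\mathfrak a_3$. The forms correspond to the operators $\mathcal A_1^0$, $\mathcal A_3^0$ and $\mathcal A_2^0+(\mathcal B^0)^*(\mathcal A_1^0)^{-1}\mathcal B^0$ of [BH]. In the 1.5d case $\mathfrak a_3$ is absent.

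**Theorem 1.2 (Number of growing modes).** *Consider a 1.5d or cylindrically symmetric equilibrium as in Section 1.4, and put*

$$\iota=\operatorname{neg}\mathfrak l-\operatorname{neg}\mathfrak a_1-\operatorname{neg}\mathfrak a_3 .$$

*The number $n_{gr}$ of linearly independent purely growing modes (cylindrically symmetric in the 3d case) satisfies*

$$n_{gr}\ge\max\{\iota-\nu,\ -\iota-\operatorname{null}\mathfrak l\}.\tag{1.2}$$

Theorems 1.1 and 1.2 of [BH] say that $n_{gr}\ge1$ when $\operatorname{null}\mathfrak a_1=\operatorname{null}\mathfrak a_3=0$ and $\iota>0$; see Remark 1.1. For the monotone 3d equilibria of [LS3, Theorem 1.2], equality holds in (1.2). We do not claim equality in general.

**Corollary 1.3.** *Consider a cylindrically symmetric equilibrium as in Section 1.4 with $e^\pm$ bounded below. If the right side of (1.2) is positive, in particular if the criterion of [BH, Theorem 1.2] holds, then the equilibrium is nonlinearly unstable in the sense of Theorem 1.1.*

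The lower bound on $e^\pm$ is not assumed in [BH]. In three dimensions the Coulomb potential of the plasma is bounded, so it restricts only the external electric potential at infinity. It always holds for purely magnetic confinement.

The obstacle to Theorem 1.1 is that the nonlinearity contains $\nabla_vg$. In three dimensions the steady trajectories may be chaotic, and derivatives of $g$ may then grow faster than the mode. We therefore never differentiate $g$. We measure a solution by

$$N_\gamma(t)=\sup_{0\le s\le t}e^{\gamma(t-s)}\|u(s)\|_{L^2}.\tag{1.3}$$

As $N_\gamma\to0$, the quotient $u/N_\gamma$ converges weakly to a solution of the linearised system. The conservation laws and velocity averaging show that the limit can vanish only if the convergence is strong. Consequently $N_\gamma$ is controlled by finitely many unstable components of $u$, and these follow the linear dynamics up to an error $o(N_\gamma)$. The classical invariant cone argument then applies.

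### 1.2 Previous results

**Existence theory.** Global weak solutions are due to DiPerna and Lions [DL]; see also Rein [R]. A recent preprint [O] announces global classical solutions for one species and smooth data. We do not use it.

**Stability theory.** Finding growing modes by continuation in $\lambda$ goes back to Lin [L1]. For equilibria with $\mu_e<0$, Lin and Strauss [LS1, LS3] obtained a sharp linear criterion and an exact count. Lin [L3] later proved exponential trichotomy for such equilibria, and Zhang [Z] treated axisymmetric domains. Sufficient conditions without monotonicity appear in [LS3, Section 9], [B] and [BH]. For the periodic 1.5d problem, [B, Theorem 2] already allows both signs of the index under kernel assumptions, and yields one mode. Theorem 1.2 uses the self-adjoint formulation of [BH].

The passage from linear to nonlinear instability was made in one space dimension by Guo and Strauss [GS1, GS2] and by Lin [L2]. The result closest to Theorem 1.1 is that of Lin and Strauss [LS2] for the periodic 1.5d system. In these settings the steady trajectories are integrable. Homogeneous equilibria in higher dimensions are treated in [HN] and, for systems of Vlasov–Poisson type, in [BEH], using Grenier's method [G]. For the role of Lyapunov exponents in the analogous problem for ideal fluids, see [BGS].

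### 1.3 Perturbations and weak solutions

With $F^\pm=\pm(E+\hat v\times B)$, system (1.1) becomes

$$\partial_tf^\pm+\mathcal D_\pm f^\pm+\nabla_v\cdot(F^\pm f^\pm)=0,\tag{1.4}$$

$$\partial_tE=\nabla\times B-j[g],\qquad\partial_tB=-\nabla\times E,\tag{1.5}$$

$$\nabla\cdot E=\rho[g],\qquad\nabla\cdot B=0.\tag{1.6}$$

The linearised system consists of (1.5), (1.6) and

$$\partial_tg^\pm+\mathcal D_\pm g^\pm=-F^\pm\cdot\nabla_vf^{0,\pm}.\tag{1.7}$$

Throughout, $\|\cdot\|$ is an unweighted $L^2$ norm and $\iint$ is integration in $x$ and $v$.

**Definition 1.2 (Weak solutions).** A weak solution is a weakly continuous map $u:[0,\infty)\to L^2$ solving (1.4)–(1.6) in distributions, with $0\le f^\pm(t)\in L^1\cap L^\infty$. We require that the spatial supports of $f^\pm$ and the integrals $\iint\langle v\rangle f^\pm$ are bounded on bounded time intervals, and that for all $t\geq 0$

$$\|f^\pm(t)\|_{L^1}=\|f^\pm(0)\|_{L^1},\qquad\|f^\pm(t)\|_{L^q}\le\|f^\pm(0)\|_{L^q}\quad(q=2,\infty),\tag{1.8}$$

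$$\Big[\tfrac12\|U\|^2+\sum_\pm\iint e^\pm f^\pm\Big]_0^t\le\int_0^t\!\!\int E\cdot j[f^0]\,dx\,ds.\tag{1.9}$$

Condition (1.9) is the energy inequality, written relative to the equilibrium. Weak solutions exist by Proposition 7.1.

A classical solution with compactly supported densities and $U\in L^2$ satisfies (1.8) and (1.9) with equality. By Proposition 7.1 it can be continued as a weak solution from any time in its lifespan. Theorem 1.1 therefore covers classical solutions as well.

### 1.4 The 1.5d and cylindrically symmetric cases

This subsection is not needed for Theorem 1.1.

#### 1.4.1 Equilibrium

In the 3d case we use cylindrical coordinates $(r,\theta,z)$ and assume $\Phi=\Phi(r,z)$ and $\bar B=\nabla\times(\Psi(r,z)\mathbf e_\theta)$. In the 1.5d case $\bar B=\partial_x\Psi$, and we set $r=1$, $\mathbf e_\theta=\mathbf e_2$ and $v_\theta=v_2$. As in [BH], we assume

$$f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\qquad p^\pm=r(v_\theta\pm\Psi),\qquad 0\le\mu^\pm\in C^1(\mathbb R^2),$$

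and that on phase space

$$|\mu_e^\pm|+|\mu_p^\pm|\le w^\pm:=c(1+|e^\pm|)^{-\alpha},$$

with $\alpha$ larger than the dimension of $v$. No sign condition is imposed on $\mu_e^\pm$. Integrating $\partial_{v_\theta}f^{0,\pm}$ gives

$$\int(r\mu_p^\pm+\hat v_\theta\mu_e^\pm)\,dv=0.\tag{1.10}$$

#### 1.4.2 Functional spaces

Let $\mathfrak L_\pm=L^2(O_\pm;w^\pm dx\,dv)$, restricted to cylindrically symmetric functions in the 3d case. Let $\mathcal Q_\pm^0$ be the orthogonal projection of $\mathfrak L_\pm$ onto $\ker\mathcal D_\pm$.

In the 3d case, $V_1,V_2,V_3$ consist respectively of the cylindrically symmetric scalars $\varphi$, fields $\psi\mathbf e_\theta$ and fields $\mathbf h=h_r\mathbf e_r+h_z\mathbf e_z$ that lie in $\dot H^1=\{y\in L^6:\nabla y\in L^2\}$. We identify $\psi\mathbf e_\theta$ with $\psi$.

In the 1.5d case, $V_1=\{\varphi\in H^1(\Omega):\int_\Omega\varphi=0\}$, $V_2=H^1(\Omega)$ and $V_3=\{0\}$.

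#### 1.4.3 The forms

Suppressing the index $\pm$ inside sums, define

$$
\begin{aligned}
\mathfrak a_1(\varphi)&=\|\nabla\varphi\|^2-\sum_\pm\iint\mu_e\big(\varphi^2-|\mathcal Q^0\varphi|^2\big),\\
\mathfrak a_2(\psi)&=\|\nabla(\psi\mathbf e_\theta)\|^2-\sum_\pm\iint\big(r\mu_p\hat v_\theta\psi^2+\mu_e|\mathcal Q^0[\hat v_\theta\psi]|^2\big),\\
\mathfrak a_3(\mathbf h)&=\|\nabla\mathbf h\|^2-\sum_\pm\iint\mu_e|\mathcal Q^0[\hat v\cdot\mathbf h]|^2,\\
\mathfrak b(\psi,\varphi)&=\sum_\pm\iint\mu_e\,\varphi\,(\mathcal Q^0-1)[\hat v_\theta\psi].
\end{aligned}
$$

Let $\mathfrak D$ be the set of $\psi\in V_2$ for which $\mathfrak b(\psi,\cdot)$ vanishes on $\ker\mathfrak a_1$. For such $\psi$ the Fredholm alternative gives $\varphi_\psi\in V_1$ with $\mathfrak a_1(\varphi_\psi,\cdot)=\mathfrak b(\psi,\cdot)$. We set

$$\mathfrak l(\psi)=\mathfrak a_2(\psi)+\mathfrak b(\psi,\varphi_\psi)\quad(\psi\in\mathfrak D),\qquad \nu=\dim\{\varphi\in\ker\mathfrak a_1:\mathfrak b(\cdot,\varphi)=0\}+\operatorname{null}\mathfrak a_3 .$$

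The value of $\mathfrak l(\psi)$ does not depend on the choice of $\varphi_\psi$.

**Remark 1.1.** The hypotheses of [BH] give $\mathfrak D=V_2$, $\nu=0$ and $\iota>0$.

In the 3d case, $\ker\mathfrak a_3$ consists of the $L^6$-eigenfunctions excluded there. If $\varphi\in\ker\mathfrak a_1$, then $\Delta\varphi$ has compact support and integral zero. Hence $\varphi=O(|x|^{-2})$ is an $L^2$-eigenfunction, which is also excluded. The negative indices agree with those of [BH] because $H^1$ is dense in $\dot H^1$.

In the 1.5d case, [BH] uses the form $\mathfrak l(\psi|_\Omega)+\int_{\mathbb R\setminus\Omega}|\partial_x\psi|^2$ on $H^1(\mathbb R)$. It has the same negative index as $\mathfrak l$, since the added term is nonnegative and is arbitrarily small for slowly decaying extensions.

### 1.5 Organization of the paper

Section 2 collects general tools. Section 3 reduces the search for purely growing modes to a self-adjoint problem, and Section 4 studies small weak solutions. The main theorems are proved in Section 5, using properties of the operators that are established in Section 6. Section 7 constructs weak solutions and unstable equilibria.

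## 2 Background, definitions and notation

### 2.1 Basic facts

The vector field $\mathcal D_\pm$ is $C^1$ and divergence free, and it is complete because $|\hat v|<1$. Its flow preserves Lebesgue measure, $e^\pm$ and $O_\pm$. Hence $\mathcal D_\pm$ is skew-adjoint on $L^2(O_\pm)$ and on $\mathfrak L_\pm$, and commutes with multiplication by bounded invariants of the flow. Since $O_\pm$ is invariant, an equation for $\mathcal D_\pm$ in these spaces remains true in distributions after extension by zero. Note also that $\nabla f^{0,\pm}=0$ outside $O_\pm$.

A dense subspace of the domain of a generator that is invariant under the group is a core [EN, Proposition II.1.7]. Thus $C_c^1(O_\pm)$ is a core for $\mathcal D_\pm$ on $L^2(O_\pm)$, and $C_c^\infty$ is a core for the skew-adjoint Maxwell operator.

In the setting of Section 1.4 we have $\sup_{x\in\Omega}\int w^\pm dv<\infty$. So $L^2(\Omega)$ maps boundedly into $\mathfrak L_\pm$. By density of smooth functions, $H^1(\Omega)$ maps into the domain of $\mathcal D_\pm$, with $\mathcal D_\pm\varphi=\hat v\cdot\nabla\varphi$. By the spectral theorem, the contractions

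$$\mathcal Q_\pm^\lambda=\lambda(\lambda+\mathcal D_\pm)^{-1},\qquad\lambda>0,$$

depend continuously on $\lambda$. They converge strongly to $\mathcal Q^0_\pm$ as $\lambda\to0$ and to $1$ as $\lambda\to\infty$.

The next lemma is a version of the averaging lemma of [GLPS, DL]. We recall the proof in order to cover both settings.

**Lemma 2.1.** *Let $I$ be a bounded interval and let $h_n$ be bounded in $L^\infty(I;L^2_{x,v})$. Suppose that $(\partial_t+\hat v\cdot\nabla_x)h_n=\nabla_v\cdot G_n$, with $G_n$ bounded in $L^2(I\times K)$ for each compact $K$. Then, for continuous compactly supported $a(x,v)$, the sequence $\int ah_n\,dv$ is relatively compact in $L^2(I\times\mathbb R^d)$.*

*Proof.* By uniform approximation we may take $a=a_1(x)a_2(v)$ with smooth factors. By the $L^\infty$ bound in time we may cut off near the ends of $I$. After multiplying by $a_1$ and by smooth cutoffs, we have

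$$(\partial_t+\hat v\cdot\nabla_x)h=G_0+\nabla_v\cdot G_1,$$

where $h,G_0,G_1$ are bounded in $L^2$ and have a fixed compact support.

Let a tilde denote the Fourier transform in $(t,x)$, with dual variable $k=(\tau,\xi)$, and put $\vartheta=\tau+\hat v\cdot\xi$. For each unit vector $k$ the set $\{v:\vartheta=0\}$ is null. By compactness of the sphere,

$$\omega(\sigma)^2:=\sup_{|k|=1}\big|\{v\in\operatorname{supp}a_2:|\vartheta|\le2\sigma\}\big|\to0\qquad(\sigma\to0).$$

Split $\int a_2\tilde h\,dv$ using a smooth function of $\vartheta/(\sigma|k|)$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. On the first part use Cauchy–Schwarz. On the second, substitute $i\vartheta\tilde h=\tilde G_0+\nabla_v\cdot\tilde G_1$ and integrate by parts. This gives

$$\Big|\int a_2\tilde h\,dv\Big|\le C\omega(\sigma)\|\tilde h\|_{L^2_v}+C_\sigma|k|^{-1}\big(\|\tilde G_0\|_{L^2_v}+\|\tilde G_1\|_{L^2_v}\big).$$

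The averages therefore have uniformly small high-frequency tails. They also have a common compact support, so the Riesz–Kolmogorov theorem applies. ∎

### 2.2 Counting kernels along a family of indefinite operators

The following is a computation of spectral flow (compare [FPR]) in which one endpoint may be degenerate. Consider a norm continuous family of bounded self-adjoint operators

$$\mathcal M^\lambda=\begin{bmatrix}\mathcal A_+^\lambda&(\mathcal B^\lambda)^*\\ \mathcal B^\lambda&-\mathcal A_-^\lambda\end{bmatrix},\qquad0\le\lambda\le\lambda^*,$$

on a separable Hilbert space $\mathfrak H_+\oplus\mathfrak H_-$. We omit the superscript when $\lambda=0$.

**Lemma 2.2.** *Assume that $\mathcal A_\pm^\lambda-1$ and $\mathcal B^\lambda$ are compact, and that $\mathcal A_\pm^{\lambda^*}$ are positive definite. Let $K=\ker\mathcal A_-$, and let $\mathcal A_-^\dagger$ be the inverse of $\mathcal A_-$ on $K^\perp$, extended by zero. Let $\mathfrak l$ be the form of $\mathcal G=\mathcal A_++\mathcal B^*\mathcal A_-^\dagger\mathcal B$ restricted to $\mathfrak D=(\mathcal B^*K)^\perp$. Put*

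$$\iota=\operatorname{neg}\mathfrak l-\operatorname{neg}\mathcal A_-,\qquad \nu=\dim(K\cap\ker\mathcal B^*).$$

*Then*

$$\sum_{0<\lambda<\lambda^*}\dim\ker\mathcal M^\lambda\ge\max\{\iota-\nu,\ -\iota-\operatorname{null}\mathfrak l\}.$$

*Proof.* **Step 1. Reduction.** Take an orthonormal eigenbasis of $\mathcal A_-$, and let $Y$ be the span of its first $n$ vectors. The operators $\mathcal A_-^\lambda-1$ form a norm compact set of compact operators. So for large $n$ the space $Y$ contains all eigenvectors with eigenvalue $\le0$, and $\mathcal A_-^\lambda\ge\frac12$ on $Y^\perp$ for every $\lambda$.

On $\mathfrak H_+\oplus Y$ define

$$\mathfrak s^\lambda(\psi,y)=\max_{z\in Y^\perp}\big\langle\mathcal M^\lambda(\psi,y+z),(\psi,y+z)\big\rangle .$$

This is the form of the Schur complement $\mathcal S^\lambda$ of the invertible $Y^\perp$ block. The family $\mathcal S^\lambda$ is norm continuous, $\mathcal S^\lambda-1$ is compact, and $\dim\ker\mathcal S^\lambda=\dim\ker\mathcal M^\lambda$. Its min–max values $\sigma_1(\lambda)\le\sigma_2(\lambda)\le\dots$ are continuous.

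The form $\mathfrak s^{\lambda^*}$ is negative definite on $Y$ and positive definite on $\mathfrak H_+$. Hence $\sigma_n(\lambda^*)<0<\sigma_{n+1}(\lambda^*)$.

**Step 2. The signature at $\lambda=0$.** Write $Y=K\oplus Y'$. Completing the square, which translates the $Y'$ variable by a linear function of $\psi$, turns $\mathfrak s^0$ into

$$\big[\langle\mathcal G\psi,\psi\rangle+2\langle\mathcal B\psi,y_0\rangle\big]-\langle\mathcal A_-y',y'\rangle,\qquad y_0\in K,\ y'\in Y'.$$

The last term is nondegenerate and has $n-\dim K-\operatorname{neg}\mathcal A_-$ negative squares.

Write $K=K_0\oplus K_1$ with $K_0=K\cap\ker\mathcal B^*$. On $\mathcal B^*K_1\oplus K_1$ the form in brackets is nondegenerate, and it vanishes on the half-dimensional subspace $K_1$. It therefore has $\dim K_1=\dim K-\nu$ negative squares there.

The complement of $\mathcal B^*K_1\oplus K_1$ orthogonal with respect to this form is a graph over $\mathfrak D\oplus K_0$. On it the form equals $\mathfrak l(\psi)$. Adding the three contributions,

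$$\operatorname{neg}\mathfrak s^0=n+\iota-\nu,\qquad\operatorname{null}\mathfrak s^0=\operatorname{null}\mathfrak l+\nu .$$

**Step 3. Crossings.** If $n<k\le n+\iota-\nu$, or if $n+\iota+\operatorname{null}\mathfrak l<k\le n$, then $\sigma_k(0)$ and $\sigma_k(\lambda^*)$ have strictly opposite signs. So $\sigma_k$ vanishes somewhere in $(0,\lambda^*)$. For each $\lambda$, the number of $k$ with $\sigma_k(\lambda)=0$ is $\dim\ker\mathcal S^\lambda$. ∎

## 3 An equivalent problem

We work in the setting of Section 1.4. The reduction is that of [BH, Section 3], written in terms of forms. In the 1.5d case we replace the exterior of $\Omega$ by a boundary term.

### 3.1 Inverting the linearised Vlasov equation

For $y=(\psi,\varphi,\mathbf h)$ and $\lambda\ge0$ put

$$A=\psi\mathbf e_\theta+\mathbf h,\qquad H_y=\hat v\cdot A-\varphi,\qquad E=-\nabla\varphi-\lambda A,\qquad B=\nabla\times A,$$

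$$g^\pm=\pm\big(\mu_e^\pm\varphi+r\mu_p^\pm\psi+\mu_e^\pm\mathcal Q_\pm^\lambda H_y\big).\tag{3.1}$$

Since $g^\pm/w^\pm\in\mathfrak L_\pm$, we have $g^\pm\in L^1\cap L^2$ and $\rho[g],j[g]\in L^2$.

From $\nabla_vf^0=\mu_e\hat v+r\mu_p\mathbf e_\theta$ we find

$$-(E+\hat v\times B)\cdot\nabla_vf^0=(\lambda+\mathcal D)(\mu_e\varphi+r\mu_p\psi)+\lambda\mu_eH_y .$$

So for $\lambda>0$ the function $e^{\lambda t}(g,E,B)$ solves (1.7). The right side of (1.7) has zero $v$-integral, by parity and (1.10). Testing with functions of $x$ therefore gives

$$\lambda\rho[g]+\nabla\cdot j[g]=0\quad\text{in }\mathbb R^d.\tag{3.2}$$

### 3.2 Reformulating Maxwell's equations

Let $\mathcal R$ reverse $(v_r,v_z)$ in the 3d case and $v_1$ in the 1.5d case. It preserves $e^\pm$ and $p^\pm$, and $\mathcal R\mathcal D_\pm\mathcal R=-\mathcal D_\pm$ on $\mathfrak L_\pm$. For a second triple $y'=(\psi',\varphi',\mathbf h')$ define

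$$
\begin{aligned}
\mathfrak k^\lambda(y,y')&=\int\big(\rho[g]\varphi'+j[g]\cdot(\mathbf h'-\psi'\mathbf e_\theta)\big)dx\\
&=-\sum_\pm\iint\big(\mu_e\varphi+r\mu_p\psi+\mu_e\mathcal Q^\lambda H_y\big)\,\mathcal RH_{y'}.
\end{aligned}
$$

Write $\|a\|_\lambda^2=\|\nabla a\|^2+\lambda^2\|a\|^2$, and set

$$
\mathfrak m^\lambda(y)=\mathfrak k^\lambda(y,y)+
\begin{cases}
\|\psi\mathbf e_\theta\|_\lambda^2-\|\varphi\|_\lambda^2-\|\mathbf h\|_\lambda^2&\text{(3d)},\\[2pt]
\|\psi\|_\lambda^2+\lambda\sum_{\partial\Omega}\psi^2-\|\partial_x\varphi\|^2&\text{(1.5d)}.
\end{cases}
$$

The domain is $V_2\times V_1\times V_3$, intersected with $L^2$ when $\lambda>0$.

**Lemma 3.1.** *The form $\mathfrak k^\lambda$ is symmetric, and*

$$\mathfrak m^0(y)=\mathfrak a_2(\psi)+2\mathfrak b(\psi,\varphi)-\mathfrak a_1(\varphi)-\mathfrak a_3(\mathbf h).$$

*Proof.* By parity and (1.10), the terms of $\mathfrak k^\lambda$ without $\mathcal Q^\lambda$ add up to

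$$\sum_\pm\iint\big(\mu_e\varphi\varphi'-r\mu_p\hat v_\theta\psi\psi'-\mu_e\hat v_\theta(\varphi\psi'+\psi\varphi')\big),$$

which is symmetric. The remaining term is symmetric because $(\mathcal R\mathcal Q^\lambda)^*=\lambda(\lambda-\mathcal D)^{-1}\mathcal R=\mathcal R\mathcal Q^\lambda$, and this operator commutes with $\mu_e/w$.

Since $\mathcal Q^0$ commutes with $\mathcal R$, for $\lambda=0$ and $y'=y$ the remaining term equals

$$\sum_\pm\iint\mu_e\big(|\mathcal Q^0[\hat v\cdot\mathbf h]|^2-|\mathcal Q^0[\hat v_\theta\psi-\varphi]|^2\big).$$

Expanding the square gives the formula. ∎

**Lemma 3.2.** *For $\lambda>0$, the linear map $y\mapsto(g,E,B)$ sends nonzero elements of $\ker\mathfrak m^\lambda$ to growing modes with exponent $\lambda$.*

*Proof.* In the 3d case, $y\in\ker\mathfrak m^\lambda$ means that $(\lambda^2-\Delta)\varphi=\rho[g]$ and $(\lambda^2-\Delta)A=j[g]$. By (3.2), $(\lambda^2-\Delta)(\lambda\varphi+\nabla\cdot A)=0$. Hence the Lorenz condition $\lambda\varphi+\nabla\cdot A=0$ holds, and Maxwell's equations follow. If $g=0$, the two elliptic equations give $y=0$.

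In the 1.5d case, (3.2) gives $\int\rho[g]=0$. So the kernel equations read

$$-\partial_x^2\varphi=\rho[g],\qquad(\lambda^2-\partial_x^2)\psi=j_2[g]\qquad\text{in }\Omega,$$

with $\partial_n\varphi=0$ and $\partial_n\psi+\lambda\psi=0$ on $\partial\Omega$. Extend $\varphi$ by its boundary values, and $\psi$ by its boundary values times $e^{-\lambda\operatorname{dist}(x,\Omega)}$. Both equations then hold on $\mathbb R$.

By (3.2), $\lambda E_1+j_1[g]$ is constant. It vanishes outside $\Omega$, hence everywhere, and this is the remaining Maxwell equation. Finally, $E=0$ implies $y=0$. ∎

## 4 Small solutions of the nonlinear problem

In this section $f^{0,\pm}$ have compact support and $e^\pm$ are bounded below. We call a weak solution *admissible* if $g^\pm(0)$ vanishes outside $O_\pm$ and $|g^\pm(0)|\le1$. All constants are uniform over admissible solutions.

### 4.1 A priori estimates

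Define the velocity average

$$\mathcal Vg=\sum_\pm\pm\int g^\pm\big(\nabla_vf^{0,\pm},\ \nabla_vf^{0,\pm}\times\hat v\big)\,dv .$$

Then $\sum_\pm\iint gF\cdot\nabla_vf^0=\langle U,\mathcal Vg\rangle$ and $\|\mathcal Vg\|\le C\|g\|$. Let

$$\ell(t)=\sum_\pm\iint_{O_\pm^c}f^\pm(t)$$

be the mass that has left the region occupied by the equilibrium.

**Lemma 4.1.** *Admissible solutions satisfy*

$$\|g(t)\|^2\le\|g(0)\|^2+2\int_0^t\|U\|\,\|\mathcal Vg\|\,ds,\tag{4.1}$$

$$\|U(t)\|\le\|U(0)\|+C\int_0^t\|g\|\,ds,\tag{4.2}$$

$$\ell(t)\le C_\sigma\int_0^t\|u\|^2ds+\sigma\big(\|u(0)\|+\|u(t)\|\big)\quad\text{for every }\sigma>0.\tag{4.3}$$

*Proof.* By weak continuity, for $\zeta\in C_c^1$ and every $t$,

$$\Big[\iint\zeta f\Big]_0^t=\int_0^t\!\!\iint f\,(\mathcal D\zeta+F\cdot\nabla_v\zeta)\,ds.\tag{4.4}$$

Take $\zeta=\eta(f^0)$ with $\eta\in C^1$ and $\eta(0)=0$. Then $\mathcal D\zeta=0$, and $f^0\nabla_v\zeta$ is the $v$-gradient of a compactly supported function. Since $\nabla_v\cdot F=0$, we obtain

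$$\Big[\iint\eta(f^0)g\Big]_0^t=\int_0^t\!\!\iint\eta'(f^0)\,g\,F\cdot\nabla_vf^0\,ds.\tag{4.5}$$

**Step 1. Proof of (4.1).** Write $\|g\|^2=\|f\|^2-\|f^0\|^2-2\langle f^0,g\rangle$. Use (1.8) with $q=2$, and (4.5) with $\eta(s)=s$.

**Step 2. Proof of (4.2).** Choose $e_*$ with $e^\pm\le e_*$ on $O_\pm$. Choose a smooth $\beta$ with $0\le\beta'\le1$, with $\beta(s)=s-c$ for $s\le e_*$ and some constant $c$, and with $\beta(s)=0$ for $s\ge e_*+1$. Then $\chi(s)=s-c-\beta(s)$ is nonnegative and vanishes for $s\le e_*$.

Because $\pm\Phi$ is bounded below, $\beta(e^\pm)$ vanishes for $|v|\ge R$, with $R$ independent of $x$. After a spatial cutoff outside the support of $f$, it is a valid test function in (4.4). Since $\beta'(e^\pm)=1$ on $O_\pm$,

$$\Big[\sum_\pm\iint\beta(e)f\Big]_0^t=\int_0^t\!\!\int E\cdot j[f^0]\,dx\,ds+\sum_\pm\pm\int_0^t\!\!\iint\beta'(e)\,g\,\hat v\cdot E\,ds .$$

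Subtract this from (1.9) and use conservation of mass:

$$\Big[\tfrac12\|U\|^2+\sum_\pm\iint\chi(e)f\Big]_0^t\le C\int_0^t\|U\|\,\|g\|\,ds .$$

The term containing $\chi$ vanishes at time $0$ and is nonnegative at time $t$. Drop it and apply the square-root form of Gronwall's lemma.

**Step 3. Proof of (4.3).** By conservation of mass, $\iint_{O^c}f(t)=-\big[\iint_Og\big]_0^t$. As $O_\pm$ have finite measure, we can choose $\eta$ with $\eta(0)=0$ and $\sum_\pm\|1-\eta(f^0)\|_{L^2(O)}\le\sigma$. Write $1=\eta(f^0)+(1-\eta(f^0))$ on $O$. Apply (4.5) to the first part and Cauchy–Schwarz to the second. ∎

Fix any $\gamma>0$ and define $N_\gamma$ by (1.3). For $s\le t$,

$$\|u(s)\|\le N_\gamma(s)\le e^{-\gamma(t-s)}N_\gamma(t).\tag{4.6}$$

Estimates (4.1) and (4.2) imply $\|u(t)\|\le C\|u(0)\|+C\int_0^t\|u\|$. Also $\int_0^t\|u\|\le N_\gamma(t)/\gamma$. Gronwall's lemma, started at time $0$ and at time $t$, gives

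$$\|u(t)\|\le Ce^{Ct}\|u(0)\|,\qquad N_\gamma(t+1)\le C_\gamma N_\gamma(t).\tag{4.7}$$

Finally, (4.3) and (4.6) give $\ell\le C_\sigma N_\gamma^2/(2\gamma)+2\sigma N_\gamma$ for every $\sigma$. Thus, uniformly in $t$ and in the solution,

$$\ell(t)=o(N_\gamma(t))\quad\text{as }N_\gamma(t)\to0.\tag{4.8}$$

### 4.2 Rescaled limits

Let $\mathfrak X$ be the space of $u\in L^2$ with $g^\pm=0$ outside $O_\pm$, and let $\Pi$ be the orthogonal projection onto it. The constraints (1.6) are not imposed in $\mathfrak X$. Equations (1.7) and (1.5) read $\partial_tu=\mathcal Lu$, where $\mathcal L=\mathcal L_0+\mathcal K_1+\mathcal K_2$ and

$$\mathcal L_0u=(-\mathcal Dg,\ \nabla\times B,\ -\nabla\times E),\qquad\mathcal K_1u=(-F\cdot\nabla_vf^0,0,0),\qquad\mathcal K_2u=(0,-j[g],0).$$

Here $\mathcal L_0$ is skew-adjoint and $\mathcal K_1,\mathcal K_2$ are bounded, so $\mathcal L$ generates a group on $\mathfrak X$. By Section 2.1, the space $\mathfrak C=C_c^1(O_+)\times C_c^1(O_-)\times C_c^\infty$ is a core for $\mathcal L^*$. We write $\mathcal Vu$ for $\mathcal Vg$, and note that $\mathcal V=\mathcal V\Pi$.

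**Lemma 4.2.** *Let $u_n$ be admissible solutions and $t_n\ge0$. Suppose that the values $\varepsilon_n$ of $N_\gamma(t_n)$ for $u_n$ are positive and tend to $0$. Put $z_n(s)=u_n(t_n+s)/\varepsilon_n$. Let $I=[0,1]$; if $t_n\to\infty$, one may instead take $I=(-\infty,0]$.*

*Then there is $z\in\mathfrak X$ such that, along a subsequence and for every bounded interval $I'\subset I$:*

*(a) $\langle\Pi z_n(s),Z\rangle\to\langle e^{s\mathcal L}z,Z\rangle$ uniformly on $I'$, for each $Z\in\mathfrak X$;*

*(b) $\mathcal Vz_n(s)\to\mathcal Ve^{s\mathcal L}z$ strongly in $L^2(I'\times\mathbb R^d)$.*

*Proof.* By (4.6) and (4.7), $N_\gamma(t_n+s)\le C\varepsilon_n$ for $s\in I$, so the $z_n$ are uniformly bounded.

Test (1.4) and (1.5) with $Z\in\mathfrak C$. The only terms absent from the linear equation for $\Pi u_n$ are the quadratic term and the current of the particles outside $O_\pm$. Hence

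$$\Big|\frac d{dt}\langle\Pi u_n,Z\rangle-\langle\Pi u_n,\mathcal L^*Z\rangle\Big|\le C_Z\big(\|u_n\|^2+\ell_n\big).$$

By (4.8), the right side is $o(\varepsilon_n)$ uniformly on $t_n+I'$.

The Arzelà–Ascoli theorem and a diagonal argument give a weakly continuous limit $z(s)$, attained in the sense of (a), with

$$\langle z(s)-z(0),Z\rangle=\int_0^s\langle z(\tau),\mathcal L^*Z\rangle\,d\tau .$$

Since $\mathfrak C$ is a core, this holds for all $Z$ in the domain of $\mathcal L^*$. For such $Z$ the function $\tau\mapsto\langle z(\tau),e^{(s-\tau)\mathcal L^*}Z\rangle$ has derivative zero. So $z(s)=e^{s\mathcal L}z(0)$, which proves (a).

For (b), write (1.4) as

$$(\partial_t+\hat v\cdot\nabla_x)g_n^\pm=-\nabla_v\cdot\big(\pm(\bar E+\hat v\times\bar B)g_n^\pm+F_n^\pm f_n^\pm\big).$$

By (1.8), $0\le f_n^\pm\le\|f^{0,\pm}\|_\infty+1$. The expression in parentheses is therefore $O(\varepsilon_n)$ in $L^2$ on compact sets. By Lemma 2.1 the sequence $\mathcal Vz_n$ is relatively compact, and (a) identifies its limit. ∎

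### 4.3 Control by a compact seminorm

A seminorm $q$ on $\mathfrak X$ is *compact* if $q(z_n)\to q(z)$ whenever $z_n\rightharpoonup z$. We say that it *detects the rate $\gamma$* if $z=0$ is the only element of $\mathfrak X$ such that

$$\|e^{s\mathcal L}z\|\le e^{\gamma s}\quad\text{and}\quad q(e^{s\mathcal L}z)=0\qquad\text{for all }s\le0.\tag{4.9}$$

Seminorms and bounded operators on $\mathfrak X$ are extended to $L^2$ by composing with $\Pi$. The next lemma is the key estimate.

**Lemma 4.3.** *Let $q$ be compact and detect the rate $\gamma>0$. There are $M\ge1$ and $\varepsilon>0$ such that every admissible solution with $N_\gamma(t)\le\varepsilon$ satisfies*

$$N_\gamma(t)\le M\Big(e^{\gamma t}\|u(0)\|+\sup_{0\le s\le t}e^{\gamma(t-s)}q(u(s))\Big).\tag{4.10}$$

*Proof.* Denote the expression in parentheses by $R(t)$. It suffices to find $M$ and $\varepsilon$ such that

$$\|u(t)\|\le\tfrac12N_\gamma(t)+\tfrac M2R(t)\quad\text{whenever }N_\gamma(t)\le\varepsilon.\tag{4.11}$$

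Indeed, apply (4.11) at each time $s\le t$ and multiply by $e^{\gamma(t-s)}$. By (4.6) and the inequality $e^{\gamma(t-s)}R(s)\le R(t)$, taking the supremum gives (4.10).

Suppose that (4.11) fails for every $M$ and $\varepsilon$. Then there are $u_n,t_n$ as in Lemma 4.2 with

$$\|z_n(0)\|>\tfrac12,\qquad R_n(t_n)\le\varepsilon_n/n .$$

In particular $\|u_n(0)\|\le\varepsilon_n/n$, so (4.7) forces $t_n\to\infty$. For $-t_n\le s\le0$ we have $\|z_n(s)\|\le e^{\gamma s}$ and $q(z_n(s))\le1/n$. The limit $z$ given by Lemma 4.2 on $(-\infty,0]$ thus satisfies (4.9), so $z=0$.

By Lemma 4.2(b), $\mathcal Vz_n\to0$ in $L^2$ on bounded time intervals. Moreover $\|\mathcal Vz_n(s)\|\le Ce^{\gamma s}$. Hence (4.1) gives

$$\eta_n^2:=\sup_{0\le t\le t_n}\frac{\|g_n(t)\|^2}{\varepsilon_n^2}\le\frac1{n^2}+2\int_{-t_n}^0e^{\gamma s}\|\mathcal Vz_n(s)\|\,ds\to0 .$$

Then (4.2) gives

$$\frac{\|U_n(t_n)\|}{\varepsilon_n}\le\frac1n+C\int_{-\infty}^0\min\{\eta_n,e^{\gamma s}\}\,ds\to0 .$$

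So $\|z_n(0)\|\to0$, a contradiction. ∎

## 5 Proofs of the main theorems

### 5.1 Nonlinear instability

We may assume $m\ge1$. Let $\mathcal T=e^{\mathcal L}$, with spectral radius $e^\Lambda$. The following linear facts are proved in Section 6.2.

- We have $\Lambda\ge\operatorname{Re}\lambda$. The spectrum of $\mathcal T$ on the circle of radius $e^\Lambda$ has a real Riesz projection $\mathcal P\ne0$ of finite rank, commuting with $e^{s\mathcal L}$. The spectral radius $r_0$ of $\mathcal T(1-\mathcal P)$ is less than $e^\Lambda$ (Lemma 6.2).
- Any norm of $\mathcal Pu$ is a compact seminorm that detects the rates $\gamma$ with $e^\gamma>r_0$. The seminorms $q_E(u)=\|E\|_{H^{-m}(\Omega)}$ and $q_g(u)=\sum_\pm\|g^\pm\|_{H^{-m}(O_\pm)}$ are compact and detect every positive rate (Lemma 6.3).
- There is $u_*$, with the regularity stated in Theorem 1.1, that satisfies (1.6), $\|u_*\|=1$ and $\mathcal Pu_*\ne0$ (Lemma 6.4).

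Increasing $\gamma$ only shortens $T_\delta$, so we may assume $r_0<e^\gamma<e^\Lambda$. Fix $\gamma'\in(\gamma,\Lambda)$. On the range of $\mathcal P$ use the norm

$$|z|=\sum_{k\ge0}e^{\gamma'k}\|\mathcal T^{-k}z\|,$$

which satisfies $|\mathcal Tz|\ge e^{\gamma'}|z|$.

For small $\delta$ we have $f^{0,\pm}+\delta g_*^\pm\ge0$, because $f^{0,\pm}$ has a positive minimum on the support of $g_*^\pm$. Proposition 7.1 then provides a weak solution with $u(0)=\delta u_*$. Let $u$ be any such solution. It is admissible for small $\delta$.

**Step 1. The unstable component follows the linear flow.** For each $\sigma>0$ there is $\varepsilon>0$ such that every admissible solution with $N_\gamma(t)\le\varepsilon$ satisfies

$$\sup_{0\le\tau\le1}\big|\mathcal Pu(t+\tau)-e^{\tau\mathcal L}\mathcal Pu(t)\big|\le\sigma N_\gamma(t).\tag{5.1}$$

Otherwise, apply Lemma 4.2 on $[0,1]$ to a sequence of counterexamples with $\varepsilon_n\to0$. Since $\mathcal P$ has finite rank, both $\mathcal Pz_n(\tau)$ and $e^{\tau\mathcal L}\mathcal Pz_n(0)$ converge uniformly to $e^{\tau\mathcal L}\mathcal Pz$. This is a contradiction.

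**Step 2. Choice of constants.** Let $M$ be the constant of Lemma 4.3 for $q(u)=|\mathcal Pu|$ and the rate $\gamma$. Put

$$c_0=|\mathcal Pu_*|,\qquad C_1=1+\sup_{0\le\tau\le1,\ |z|=1}|e^{\tau\mathcal L}z|,\qquad M_1=M(C_1+1/c_0).$$

Choose $\sigma$ with $\sigma M_1\le\min\{1,e^{\gamma'}-e^\gamma\}$. Choose $\varepsilon\le1$ small enough for (5.1), for Lemma 4.3 with $|\mathcal P\cdot|$ at the rate $\gamma$, and for Lemma 4.3 with $q_E$ and $q_g$ at the rate $\gamma/2$. None of these constants depends on $\delta$ or $u$.

Let $\delta\le\varepsilon$. We have $N_\gamma(0)=\delta$ and $N_\gamma(t)\ge\delta e^{\gamma t}$. So there is a largest integer $K\ge0$ with $N_\gamma(K)\le\varepsilon$, and it satisfies

$$\delta e^{\gamma K}\le\varepsilon,\qquad K\le T_\delta .$$

**Step 3. An invariant cone.** Put $a_k=|\mathcal Pu(k)|$. We claim that

$$N_\gamma(k)\le M_1a_k\qquad(0\le k\le K).\tag{5.2}$$

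This holds for $k=0$, since $a_0=c_0\delta$. Suppose that it holds for all $j\le k$, where $k<K$. For these $j$, (5.1) gives

$$a_{j+1}\ge(e^{\gamma'}-\sigma M_1)a_j\ge e^\gamma a_j,\qquad|\mathcal Pu(j+\tau)|\le C_1a_j\quad(0\le\tau\le1).$$

Consequently

$$e^{\gamma(k+1)}\delta\le a_{k+1}/c_0,\qquad\sup_{0\le s\le k+1}e^{\gamma(k+1-s)}|\mathcal Pu(s)|\le C_1a_{k+1}.$$

Since $N_\gamma(k+1)\le\varepsilon$, Lemma 4.3 yields (5.2) for $k+1$.

By the maximality of $K$, (4.7) and (5.2),

$$\varepsilon<N_\gamma(K+1)\le C_\gamma M_1a_K .$$

Hence $\|u(K)\|\ge\varepsilon_1$, with $\varepsilon_1>0$ independent of $\delta$ and $u$.

**Step 4. Weak norms.** Let $q$ be $q_E$ or $q_g$, and put $S=\sup_{0\le s\le K}q(u(s))$. By (4.6) we also have $q(u(s))\le C\varepsilon e^{-\gamma(K-s)}$. The geometric mean of the two bounds gives

$$e^{\gamma(K-s)/2}q(u(s))\le\sqrt{C\varepsilon S}.$$

Moreover $\delta e^{\gamma K/2}\le\sqrt{\varepsilon\delta}$ and $N_{\gamma/2}(K)\le N_\gamma(K)\le\varepsilon$. Lemma 4.3 at the rate $\gamma/2$, with constant $M'$, now gives

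$$\varepsilon_1\le N_{\gamma/2}(K)\le M'\big(\sqrt{\varepsilon\delta}+\sqrt{C\varepsilon S}\big).$$

For small $\delta$ this bounds $S$ below by a fixed $\varepsilon_0>0$. Theorem 1.1 is proved. ∎

### 5.2 The number of growing modes

By Lemma 6.1, the forms $\mathfrak m^\lambda$ are represented by a family to which Lemma 2.2 applies. By Lemma 3.1, at $\lambda=0$ the operators $\mathcal A_+$, $\mathcal A_-$ and $\mathcal B$ represent $\mathfrak a_2$, $\mathfrak a_1\oplus\mathfrak a_3$ and $\mathfrak b$. Thus $\mathfrak l$, $\iota$ and $\nu$ in Lemma 2.2 are those of Theorem 1.2.

By Lemma 3.2, there are at least $\dim\ker\mathfrak m^\lambda$ independent modes with exponent $\lambda$. Modes with distinct exponents are independent. This proves Theorem 1.2. ∎

### 5.3 The cylindrically symmetric case

Corollary 1.3 follows from the two theorems once we show that $O_\pm$ are bounded. Let $R$ be the radius of $\Omega$, and suppose that $(x_n,v_n)\in O_\pm$ with $|v_n|\to\infty$.

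Fix a point $x_*$ with $r=2R$. The equations $e^\pm(x_*,v)=e^\pm(x_n,v_n)$ and $p^\pm(x_*,v)=p^\pm(x_n,v_n)$ prescribe values

$$\langle v\rangle=|v_n|+O(1),\qquad|v_\theta|\le\tfrac12|v_n|+O(1).$$

For large $n$ they can be solved by a suitable choice of $v_z$. Then $f^{0,\pm}(x_*,v)>0$ although $x_*\notin\overline\Omega$, a contradiction. ∎

## 6 Properties of the operators

### 6.1 The self-adjoint family

**Lemma 6.1.** *For some $\lambda^*>0$, the forms $\mathfrak m^\lambda$, $0\le\lambda\le\lambda^*$, are represented by operators $\mathcal M^\lambda$ satisfying the hypotheses of Lemma 2.2. The representation is through isomorphisms of their domains that act separately on $\psi$, $\varphi$ and $\mathbf h$.*

*Proof.* The form $\mathfrak k^\lambda$ depends only on $y|_\Omega$. By Section 2.1 it is represented on the symmetric triples in $L^2(\Omega)$ by self-adjoint operators $\mathcal J^\lambda$, which are uniformly bounded and strongly continuous for $\lambda\ge0$. Recall that composing on the right with a compact operator turns strong convergence into norm convergence.

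*The 1.5d case.* Take $\mathfrak H_+=V_2$ with the $H^1$ norm, and $\mathfrak H_-=V_1$ with the norm $\|\partial_x\varphi\|$. The embedding in $L^2(\Omega)$ and the trace on $\partial\Omega$ are compact. This gives the required compactness and norm continuity.

For large $\lambda$, the term $\lambda^2\|\psi\|^2$ makes $\mathcal A_+^\lambda$ positive definite. The form of $\mathcal A_-^\lambda$ is

$$\|\partial_x\varphi\|^2-\sum_\pm\iint\mu_e\varphi(1-\mathcal Q^\lambda)\varphi .$$

Since $\mathcal Q^\lambda\to1$ strongly, $\mathcal A_-^\lambda\to1$ in norm as $\lambda\to\infty$.

*The 3d case.* Let $\mathfrak H_+$ consist of the symmetric $L^2$ fields $\psi\mathbf e_\theta$, and $\mathfrak H_-$ of the symmetric $L^2$ pairs $(\varphi,\mathbf h)$. The multiplier $(\lambda^2-\Delta)^{-1/2}$ commutes with rotations and reflections, so it preserves the three symmetry classes. For each $\lambda\ge0$ it maps $\mathfrak H_+\oplus\mathfrak H_-$ isometrically onto the domain of $\mathfrak m^\lambda$ with the norm $\|\cdot\|_\lambda$. The form is then represented by

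$$\mathcal M^\lambda=\operatorname{diag}(1,-1)+(\mathcal W^\lambda)^*\mathcal J^\lambda\mathcal W^\lambda,\qquad\mathcal W^\lambda=\mathbf 1_\Omega(\lambda^2-\Delta)^{-1/2}.$$

Split the symbol $(\lambda^2+|\xi|^2)^{-1/2}$ at $|\xi|=R$. The outer part contributes an operator of norm at most $1/R$. The inner part is continuous in $\lambda\ge0$ with values in $L^2_\xi$, because $|\xi|^{-2}$ is locally integrable in $\mathbb R^3$. It therefore contributes a continuous family of Hilbert–Schmidt operators.

Hence $\mathcal W^\lambda$ is compact and norm continuous on $[0,\infty)$. Finally, $\|\mathcal W^\lambda\|\le1/\lambda$, which gives positivity of $\mathcal A_\pm^\lambda$ for large $\lambda$. ∎

### 6.2 The linearised group

We assume the hypotheses of Theorem 1.1 and complexify $\mathfrak X$ when discussing spectra. Locating the spectrum of a transport group by compactness is an idea of Vidav [V].

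**Lemma 6.2.** *Outside the closed unit disc, the spectrum of $\mathcal T=e^{\mathcal L}$ consists of isolated eigenvalues of finite algebraic multiplicity, and it contains $e^\lambda$. Consequently $\mathcal P$ has the properties listed in Section 5.1.*

*Proof.* Let $\mathcal L_1=\mathcal L_0+\mathcal K_1$. Under $e^{t\mathcal L_1}$ the field evolves unitarily and acts as a source for $g$. So $\|e^{t\mathcal L_1}\|\le1+C|t|$, and $e^{\mathcal L_1}$ has spectral radius at most $1$. By Duhamel's formula,

$$\mathcal Tz-e^{\mathcal L_1}z=\int_0^1e^{(1-s)\mathcal L_1}\mathcal K_2e^{s\mathcal L}z\,ds .$$

The density component of $e^{s\mathcal L}z$ satisfies

$$(\partial_s+\hat v\cdot\nabla_x)g^\pm=-\nabla_v\cdot\big(\pm(\bar E+\hat v\times\bar B)g^\pm+F^\pm f^{0,\pm}\big)$$

and is supported in a fixed compact set. By Lemma 2.1, the map $z\mapsto j[g]$ is compact from $\mathfrak X$ to $L^2((0,1)\times\mathbb R^d)$. Thus $\mathcal T-e^{\mathcal L_1}$ is compact, and the analytic Fredholm theorem gives the first assertion.

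Testing a growing mode against the core $\mathfrak C$ shows that it is an eigenvector of $\mathcal L$. Hence $e^\lambda$ is an eigenvalue of $\mathcal T$, and $\Lambda\ge\operatorname{Re}\lambda>0$. The spectrum of modulus $e^\Lambda$ is therefore a finite isolated set. It is invariant under conjugation, so $\mathcal P$ is real. ∎

**Lemma 6.3.** *The seminorms $|\mathcal P\cdot|$, $q_E$ and $q_g$ are compact. The first detects every rate with $e^\gamma>r_0$, and the other two detect every positive rate.*

*Proof.* Compactness follows from the finite rank of $\mathcal P$ and from Rellich's theorem for $H_0^m$ of a bounded open set.

Let $z$ satisfy (4.9), and write $e^{s\mathcal L}z=(g,E,B)(s)$. If $\mathcal Pz=0$, then

$$\|z\|=\|\mathcal T^k(1-\mathcal P)\mathcal T^{-k}z\|\le\|\mathcal T^k(1-\mathcal P)\|\,e^{-\gamma k}\to0 .$$

If $q_g$ vanishes for all $s\le0$, then $g=0$ and $U$ solves the free Maxwell equations. So $\|U(s)\|$ is constant. It tends to $0$ as $s\to-\infty$, hence $z=0$.

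If $q_E$ vanishes for all $s\le0$, then $E=0$ and $\partial_sB=0$ in $\Omega$. By the decay as $s\to-\infty$, $B=0$ in $\Omega$. The source in (1.7) then vanishes, so $\|g(s)\|$ is constant and therefore zero. The previous case applies. ∎

**Lemma 6.4.** *There is a real $u_*$ with $g_*^\pm\in C_c^\infty(O_\pm)$ and $U_*\in\bigcap_kH^k$ that satisfies (1.6), $\|u_*\|=1$ and $\mathcal Pu_*\ne0$.*

*Proof.* The linear group conserves $\iint g^\pm$, $\nabla\cdot E-\rho[g]$ and $\nabla\cdot B$. These quantities therefore vanish on an eigenvector of $\mathcal T$ whose eigenvalue has modulus $e^\Lambda>1$. They also vanish on its real and imaginary parts. One of these parts, $z=(g,E,B)$, is nonzero, and $\mathcal Pz=z$.

Choose $g_k^\pm\in C_c^\infty(O_\pm)$ with integral zero and $g_k\to g$ in $L^2$. If $\rho$ is supported in $\overline\Omega$ and has integral zero, its Fourier transform is bounded by $C|\xi|\,\|\rho\|$. Hence $\|\nabla\Delta^{-1}\rho\|\le C\|\rho\|$. With standard mollifiers $\eta_k$, set

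$$E_k=\eta_k*\big(E-\nabla\Delta^{-1}\rho[g]\big)+\nabla\Delta^{-1}\rho[g_k],\qquad B_k=\eta_k*B .$$

The triples $(g_k,E_k,B_k)$ have the required regularity, satisfy (1.6), and converge to $z$. Take $k$ large and normalise. ∎

## 7 Construction of weak solutions and of unstable equilibria

### 7.1 Weak solutions

We follow the construction of [DL, R], checking that it allows external fields and gives (1.8) and (1.9).

**Proposition 7.1.** *Let $f^{0,\pm}$ have compact support. For any data with $0\le f^\pm(0)\in C_c^1$ and $U(0)\in L^2$ satisfying (1.6), there is a weak solution.*

*Proof.* **Step 1. Regularisation.** Let $\eta_n(x)$ be even mollifiers. Compute $F^\pm$ in (1.4) from $\eta_n*U$, and replace $j[g]$ in (1.5) by $\eta_n*j[g]$.

Given $U\in C([0,T];L^2)$, solve the Vlasov equations by characteristics. All $L^q$ norms are conserved, and the spatial support expands at speed at most $1$. In particular $\|\eta_n*j[g]\|\le C_n$. So Maxwell's equations return a field in a ball of $C([0,T];L^2)$ that does not depend on $U$.

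For $U$ in this ball, the characteristics issuing from the initial support stay in a fixed compact set. By Gronwall's lemma, two inputs $U_1,U_2$ produce characteristics, and hence outputs, that differ at time $t$ by at most $C_{n,T}\int_0^t\|U_1-U_2\|$. Picard iteration gives a unique solution $(f_n,U_n)$ for every $T$.

**Step 2. Bounds.** Since $\mathcal D_\pm e^\pm=0$,

$$\frac d{dt}\sum_\pm\iint e^\pm f_n^\pm=\int(\eta_n*E_n)\cdot j[f_n],\qquad\frac d{dt}\frac{\|U_n\|^2}2=-\int(\eta_n*E_n)\cdot j[g_n].$$

So (1.9) holds with equality, with $\eta_n*E_n$ on the right. The potential $\Phi$ is bounded on the spatial supports for $t\le T$. Hence $\|U_n\|$ and $\iint\langle v\rangle f_n^\pm$ are bounded on $[0,T]$, uniformly in $n$.

**Step 3. The limit.** The equations give equicontinuity in time against test functions. A subsequence therefore converges weakly in $L^2$, for every $t$, to a weakly continuous limit.

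The bound on $\iint\langle v\rangle f_n^\pm$ gives tightness in $v$. So the masses, $\rho$, $j$ and $\iint\Phi f_n^\pm$ pass to the limit. The nonlinear term in (4.4) pairs $\eta_n*U_n$ with velocity averages of $f_n$, which converge strongly by Lemma 2.1. Hence (1.4) and (1.5) hold.

The quantity $\nabla\cdot E_n-\eta_n*\rho[g_n]$ is constant in time and tends to zero, and $\nabla\cdot B_n=0$. This gives (1.6). The inequalities in (1.8) and (1.9) follow by weak lower semicontinuity. ∎

### 7.2 Unstable equilibria

In both examples $\mu^-=0$ and $\Psi=0$. The function $\mu=\mu^+$ is even in $p$ and proportional to a parameter $\kappa>0$, so $j[f^0]=0$. We prescribe $\Phi\ge0$ and take the external potential to be $\Phi$ minus the potential of $\rho[f^0]$. This produces an equilibrium with $e^+\ge1$.

On $\mathfrak L_+$ the reflection $v_\theta\mapsto-v_\theta$ commutes with the flow and preserves $\mu_e$. Therefore $\mathfrak b=0$, $\mathfrak l=\mathfrak a_2$ and $\nu=\operatorname{null}\mathfrak a_1+\operatorname{null}\mathfrak a_3$.

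The first example shows the use of allowing kernels: the theorem applies for every large $\kappa$, with no nondegeneracy to verify.

**Proposition 7.2 (3d).** *Let $\Theta=\{1<r<2,\ 0<z<1\}$. Let $\Phi(r,z)$ be smooth, with minimum $0$, and equal to $1$ outside a compact subset of $\Theta$. Let $0\le a\in C^1$ vanish on $[2,\infty)$ but not identically on $(1,2)$, and put $\mu=\kappa a(e)p^2$. For all large $\kappa$ we have $n_{gr}\ge c\kappa$, with $c>0$, and the equilibrium is nonlinearly unstable.*

*Proof.* The density $f^0$ has compact support, lying over $\Theta$. We may use the same weight $w$ in $\mathfrak L_+$ for all $\kappa$, and $\mathcal Q^0$ does not depend on $\kappa$.

For continuous $b(x,v)$, the map $y\mapsto\mathcal Q^0[by]$ is compact from $L^2(\Theta)$ to $\mathfrak L_+$. Indeed, its adjoint takes a velocity average of an element of $\ker\mathcal D$, and Lemma 2.1 applies to such time-independent solutions. So for each $\eta>0$, the terms containing $\mathcal Q^0$ in $\mathfrak a_1,\mathfrak a_2,\mathfrak a_3$ are bounded in absolute value by $\eta\kappa\|y\|_{L^2(\Theta)}^2$ on a subspace of finite codimension $C_\eta$, independent of $\kappa$.

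Next, $\int\mu_e\,dv\le0$. To see this, fix $v_\theta$ and integrate by parts:

$$\int a'(\langle v\rangle+\Phi)\,dv_r\,dv_z=2\pi\int_{\sqrt{1+v_\theta^2}}^\infty a'(s+\Phi)\,s\,ds\le0 .$$

Thus $\mathfrak a_1$ and $\mathfrak a_3$ are at least $\|\nabla y\|^2-\eta\kappa\|y\|_{L^2(\Theta)}^2$ on subspaces of codimension $C_\eta$. Counting Neumann eigenvalues on the square in the $(r,z)$ plane gives

$$\operatorname{neg}\mathfrak a_i+\operatorname{null}\mathfrak a_i\le C_\eta+C(1+\eta\kappa),\qquad i=1,3.$$

As $\eta$ is arbitrary, these quantities are $o(\kappa)$.

On the other hand, $\int r\mu_p\hat v_\theta\,dv=2\int\mu\langle v\rangle^{-1}dv\ge2c_1\kappa$ on some smaller square, with $c_1>0$. For $\psi$ supported there and lying in a subspace of fixed finite codimension,

$$\mathfrak a_2(\psi)\le\|\nabla\psi\|^2+(1-c_1\kappa)\|\psi\|^2 .$$

Counting Dirichlet eigenvalues gives $\operatorname{neg}\mathfrak a_2\ge2c\kappa$ for some $c>0$ and all large $\kappa$. Hence $\iota-\nu\ge c\kappa$, and Theorems 1.2 and 1.1 apply. ∎

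The second example lies outside the criterion of [BH].

**Proposition 7.3 (1.5d).** *Let $\Phi=x^2$, $\Omega=(-\sqrt2,\sqrt2)$ and*

$$\mu=\kappa\,a(e-p^2/2)\,b(e+p^2/2).$$

*Here $a,b\in C^1$, with $a=0$ on $(-\infty,2]$ and $a'>0$ elsewhere, and $b=0$ on $[3,\infty)$ and $b'<0$ elsewhere. Then $\mathfrak l$ is positive definite, so the criterion of [BH, Theorem 1.1] fails. Nevertheless $n_{gr}\ge c\sqrt\kappa$ for large $\kappa$, with $c>0$, and the equilibrium is nonlinearly unstable.*

*Proof.* The density has compact support, and

$$\mu_e=\kappa(a'b+ab'),\qquad\mu_p=\kappa v_2(ab'-a'b).$$

The function $a'b\ge0$ is invariant under the flow, so $\iint a'b\,|\mathcal Q^0h|^2\le\iint a'b\,h^2$. Using also $ab'\le0$ and $\hat v_2^2\le v_2\hat v_2$, we get

$$\mathfrak a_2(\psi)\ge\|\partial_x\psi\|^2+\kappa\iint a|b'|\,v_2\hat v_2\,\psi^2>0\qquad(\psi\ne0).$$

Hence $\operatorname{neg}\mathfrak l=\operatorname{null}\mathfrak l=0$, and (1.2) gives $n_{gr}\ge\operatorname{neg}\mathfrak a_1$.

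Each trajectory is a closed curve invariant under $(x,v_1)\mapsto(-x,-v_1)$, and this map commutes with the flow. Since $\mathcal Q^0$ is the time average, $\mathcal Q^0\varphi=0$ for odd $\varphi$.

For $|x|\le\frac12$ we have $\langle v\rangle\ge\frac74+\frac12v_2^2$ on the support of $f^0$. So $v_1$ stays away from zero there, and

$$\int\mu_e\,dv=\int\frac{\partial_{v_1}f^0}{\hat v_1}\,dv=\int f^0\,\frac{\partial_{v_1}\hat v_1}{\hat v_1^2}\,dv\ge c_1\kappa,\qquad c_1>0 .$$

Therefore $\mathfrak a_1(\varphi)\le\|\partial_x\varphi\|^2-c_1\kappa\|\varphi\|^2$ for odd $\varphi\in H_0^1(-\frac12,\frac12)$. This gives $\operatorname{neg}\mathfrak a_1\ge c\sqrt\kappa$ for large $\kappa$. Theorem 1.1 gives the last assertion. ∎
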